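# Maximal ideals of operators on the Baernstein and Schreier spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laustsen and Smith proved that the algebra of operators on a Baernstein space $B_p$ or a Schreier space $S_p$ has at least $\mathfrak c$ maximal ideals. We show that it has exactly $2^{\mathfrak c}$. We construct $2^{\mathfrak c}$ explicit, pairwise comaximal, closed prime ideals and characterize them intrinsically. For the classical Schreier space $S_1$ we prove that these ideals are themselves maximal, and that they are exactly the maximal ideals closed under taking diagonals. The count $2^{\mathfrak c}$ also holds for Tsirelson's space and the Schreier spaces of finite order.

## 1. Introduction

A finite set $F\subset\mathbb N$ is a *Schreier set* if it is empty or $|F|\le\min F$. The spaces $S_p$ ($1\le p<\infty$) and $B_p$ ($1<p<\infty$) are the completions of the real or complex space $c_{00}$ under
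$$\|x\|_{S_p}=\sup_F\|P_Fx\|_p,\qquad \|x\|_{B_p}=\sup_{F_1<\dots<F_m}\Big(\sum_i\|P_{F_i}x\|_1^p\Big)^{1/p}.$$
Here $F$ and the $F_i$ are Schreier sets, and $P_F$ is the projection associated with the unit vector basis $(e_j)$. Throughout, $(E,D)$ is $(S_p,c_0)$ or $(B_p,\ell_p)$. We write $\mathscr B(E)$, $\mathscr K(E)$ and $\mathscr S(E)$ for the bounded, compact and strictly singular operators, and $T_{ij}=(Te_j)_i$. Ideals are two-sided.

### Previous results

Laustsen and Smith [LS, Theorem 1.1] proved that $\mathscr B(E)$ has:

- $2^{\mathfrak c}$ closed ideals between $\mathscr K(E)$ and $\mathscr S(E)$;
- $2^{\mathfrak c}$ closed ideals containing the operators that factor through $D$;
- at least $\mathfrak c$ maximal ideals.

Beanland, Kania and Laustsen [BKL, Theorem 1.1] had obtained $\mathfrak c$ maximal ideals for Tsirelson's space and the Schreier spaces $X[\mathcal S_n]$ of finite order. Manoussakis and Pelczar-Barwacz [MP] found $2^{\mathfrak c}$ closed ideals of strictly singular operators on $X[\mathcal S_n]$.

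To my knowledge, $\mathfrak c$ is the best previous lower bound for the number of maximal ideals on each of these spaces, and no maximal ideal has been described explicitly. The known examples with $2^{\mathfrak c}$ maximal ideals discussed in [BKL] come from commutative quotients. These are unavailable here, since $E\cong E\oplus E$.

### New results

For $n\in\mathbb N_0$ let $\Delta_n=[2^n,2^{n+1})\cap\mathbb N$. For $A\subset\mathbb N_0$ and $k\in\mathbb Z$ let $A+k=\{n+k:n\in A\}\cap\mathbb N_0$. A proper filter $\mathcal F$ on $\mathbb N_0$ is *invariant* if $A+k\in\mathcal F$ whenever $A\in\mathcal F$ and $k\in\mathbb Z$.

Let $\Phi$ be the set of maximal invariant filters. These correspond to the minimal closed shift-invariant subsets of $\beta\mathbb N_0$. For $\mathcal F\in\Phi$ put
$$\mathscr M_{\mathcal F}=\Big\{T\in\mathscr B(E):\lim_{n\to\mathcal F}2^{-n}\sum_{j\in\Delta_n}\|Te_j\|_\infty=0\Big\},$$
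$$\mathscr N_{\mathcal F}=\Big\{T\in\mathscr S(E):\lim_{n\to\mathcal F}2^{-n}\sum_{j\in\Delta_n}\|Te_j\|=0\Big\}.$$

**Theorem A.** Let $E=B_p$ with $1<p<\infty$, or $E=S_p$ with $1\le p<\infty$.

1. $\mathscr B(E)$ has exactly $2^{\mathfrak c}$ maximal ideals. Moreover, every proper ideal generated by countably many basis projections lies in $2^{\mathfrak c}$ maximal ideals.
2. We have $|\Phi|=2^{\mathfrak c}$. Each $\mathscr M_{\mathcal F}$ is a proper closed prime ideal containing the operators that factor through $D$. Each $\mathscr N_{\mathcal F}$ is a closed ideal strictly between $\mathscr K(E)$ and $\mathscr S(E)$. For $\mathcal F\ne\mathcal F'$,
$$\mathscr M_{\mathcal F}+\mathscr M_{\mathcal F'}=\mathscr B(E),\qquad \mathscr N_{\mathcal F}+\mathscr N_{\mathcal F'}=\mathscr S(E).$$
3. The $\mathscr M_{\mathcal F}$ are precisely the maximal members of the family of ideals containing no operator whose diagonal entries all equal $1$.

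Part 1 is the optimal form of [LS, Theorem 1.1(iv)]. Part 2 strengthens parts (i) and (iii) of that theorem. The next result is the hardest.

**Theorem B.** Let $E=S_1$ and $\mathcal F\in\Phi$. For every $T\notin\mathscr M_{\mathcal F}$ there are $U,V\in\mathscr B(S_1)$ with
$$UTV-I\in\mathscr M_{\mathcal F}.$$
Thus $\mathscr M_{\mathcal F}$ is a maximal ideal. The map $\mathcal F\mapsto\mathscr M_{\mathcal F}$ is a bijection from $\Phi$ onto the set of maximal ideals that contain the diagonal part of each of their elements.

**Theorem C.** If $X$ is Tsirelson's space or $X[\mathcal S_n]$ for some $n\in\mathbb N$, then $\mathscr B(X)$ has exactly $2^{\mathfrak c}$ maximal ideals.

I do not decide whether $\mathscr M_{\mathcal F}$ itself is maximal when $p>1$, or whether $\mathscr B(S_1)$ has other maximal ideals.

### Sources of ideas

The $\mathscr M_{\mathcal F}$ are analogues of the ghostly ideals of Wang and Zhang [WZ] in uniform Roe algebras. There, every element is a norm limit of band operators, whereas Section 5 must work without such an approximation. Lemma 3 is a quantitative form of an argument of Gasparis and Leung [GL], also used in [LS]. The equality $|\Phi|=2^{\mathfrak c}$ is due to Chou [Ch]. Random restriction of a matrix with zero diagonal follows the approach of Bourgain and Tzafriri [BT].

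## 2. Matrices of operators on $E$

Put $s=p$ if $E=S_p$, and $s=1$ if $E=B_p$. Then $\|x\|=\|x\|_s$ whenever $x$ is supported on a Schreier set. The last $\lceil m/2\rceil$ elements of an $m$-element set form a Schreier set, so
$$|\{j:|x_j|\ge\eta\}|\le2(\|x\|/\eta)^s.\tag{1}$$

We use the following facts from [LS].

**(E1)** The basis is normalized, $1$-unconditional and shrinking [LS, Section 2].

**(E2)** If $n_1<\dots<n_r$, then $\sum_i2^{-n_i/s}1_{\Delta_{n_i}}$ has norm at most $2$ in $S_p$ and at most $2r^{1/p}$ in $B_p$ [LS, Lemma 2.2].

**(E3)** For a normalized block sequence $(u_k)$, the following are equivalent: $\inf_k\|u_k\|_\infty=0$; some subsequence is equivalent to the basis of $D$; some subsequence is dominated by the basis of $D$ [LS, Proposition 2.14].

**(E4)** There is $T_0\in\mathscr S(E)$ with $\inf_j\|T_0e_j\|>0$. It is the formal inclusion $E\to D$ followed by an embedding $D\to E$ [LS, Theorem 2.4 and Proposition 6.6].

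**Lemma 1.** Let $T\in\mathscr B(E)$ and
$$\varphi_T(\gamma)=\sup\{\|Tx\|_\infty:\|x\|\le1,\ \|x\|_\infty\le\gamma\}.$$

(a) $\varphi_T(\gamma)\to0$ as $\gamma\to0$. If $T$ is strictly singular, the same holds with $\|Tx\|$ in place of $\|Tx\|_\infty$.

(b) For each $\eta>0$, the number of entries of modulus at least $\eta$ in a row or column of $T$ is bounded, uniformly over all rows and columns.

(c) If $T$ factors through $D$, then $\|Te_j\|_\infty\to0$.

*Proof.* (a) Suppose that $\|x_k\|\le1$, $\|x_k\|_\infty\to0$ and $\inf_k\|Tx_k\|>0$. By (E1), both $(x_k)$ and $(Tx_k)$ are seminormalized and weakly null. After passing to a subsequence, both are small perturbations of block sequences. By (E3) we may assume that $(x_k)$ is equivalent to the basis of $D$.

Then $(Tx_k)$ is dominated by that basis. By (E3), $\liminf_k\|Tx_k\|_\infty=0$, and a subsequence of $(Tx_k)$ is equivalent to the basis of $D$. In particular, $T$ is not strictly singular. Both assertions follow.

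(b) For columns use (1). Suppose row $i$ has $2k$ entries of modulus at least $\eta$. The last $k$ of their column indices form a Schreier set $F$. For suitable unimodular $\lambda_j$, the unit vector $x=k^{-1/s}\sum_{j\in F}\lambda_je_j$ has $|(Tx)_i|\ge\eta$. Hence $\varphi_T(k^{-1/s})\ge\eta$, which bounds $k$.

(c) Every seminormalized weakly null sequence in $D$ has a subsequence equivalent to its basis. So every seminormalized subsequence of $(Te_j)$ has a further subsequence dominated by that basis. Apply (E3) as in (a). ∎

Let $b(j)=n$ for $j\in\Delta_n$. An injection $\theta:G\to\mathbb N$, where $G\subset\mathbb N$, is *short* if $\sup_{j\in G}|b(\theta(j))-b(j)|<\infty$. Define $V_\theta e_j=e_{\theta(j)}$ for $j\in G$, and $V_\theta e_j=0$ otherwise.

**Lemma 2.** If $\theta$ is short, then $V_\theta$ is bounded on $E$.

*Proof.* Let $k$ bound $|b(\theta(j))-b(j)|$. If $L\subset[2^t,\infty)$ and $|L|\le3\cdot2^t$, then $\theta^{-1}(L)\subset[2^{t-k},\infty)$ is a union of at most $3\cdot2^k$ Schreier sets. Every Schreier set is such an $L$ for some $t$, so this settles $S_p$.

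For $B_p$, take a finite chain of successive Schreier sets. Let $t_1<t_2<\cdots$ be the values of $b$ at their minima. Let $L_i$ be the union of the members whose minimum is in $\Delta_{t_i}$. This merging does not decrease the $\ell_p$-sum in the definition of the norm. We have $|L_i|\le3\cdot2^{t_i}$ and $b(L_i)\subset[t_i,t_{i+1}]$, with no upper restriction for the last $i$.

Given $x$, choose a Schreier set $F_i\subset\theta^{-1}(L_i)$ with
$$\|P_{L_i}V_\theta x\|_1\le3\cdot2^k\|P_{F_i}x\|_1.$$
Within each residue class of $i$ modulo $2k+2$, the sets $F_i$ are successive. Hence $\|V_\theta\|\le3\cdot2^k(2k+2)$. ∎

**Lemma 3.** Given $T\in\mathscr B(E)$ and $\eta,\delta>0$, there is $r$ for which the following configuration cannot exist: integers $n_1<\dots<n_r<m$, sets $G_i\subset\Delta_{n_i}$ with $|G_i|\ge\delta2^{n_i}$, and an injection $\theta:\bigcup_iG_i\to[2^m,\infty)$ with $|T_{\theta(j),j}|\ge\eta$ for all $j$.

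*Proof.* Given such a configuration, put
$$x=\sum_i2^{-n_i/s}1_{G_i},\qquad y=\sum_jx_jT_{\theta(j),j}e_{\theta(j)}.$$
Multiply input coordinate $j$ and output coordinate $\theta(j)$ by the same random sign, independently for different $j$. Discard the other output coordinates and average. This gives $\|y\|\le\|T\|\|x\|$.

The support of $y$ has fewer than $2^m$ elements, so it is a Schreier set. Thus $\|y\|\ge\eta(\delta r)^{1/s}$. For large $r$ this contradicts (E2). ∎

## 3. Invariant filters

Fix $\mathcal F\in\Phi$. Call $A\subset\mathbb N_0$ *null* if its complement $A^c$ belongs to $\mathcal F$. Finite sets and translates of null sets are null. Write
$$A^{[g]}=\bigcup_{|k|\le g}(A+k),\qquad \Delta_A=\bigcup_{n\in A}\Delta_n,\qquad Q_A=P_{\Delta_A}.$$

**Lemma 4.**

(a) Every member of $\mathcal F$ contains arbitrarily long intervals.

(b) If $A$ is not null, then $A^{[g]}\in\mathcal F$ for some $g$.

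(c) If $\mathcal F'\in\Phi\setminus\{\mathcal F\}$, there is $A\in\mathcal F$ with $A^c\in\mathcal F'$.

(d) A set containing arbitrarily long intervals belongs to $2^{\mathfrak c}$ members of $\Phi$. In particular, $|\Phi|=2^{\mathfrak c}$.

*Proof.* (a) Intersect finitely many translates.

(b) Otherwise the sets $B\setminus A^{[g]}$, for $B\in\mathcal F$ and $g\ge0$, generate a proper invariant filter containing $\mathcal F$ and $A^c$. This contradicts maximality.

(c) Otherwise $\mathcal F\cup\mathcal F'$ generates a proper invariant filter.

(d) Choose disjoint finite intervals $W_k$ in the given set with $|W_k|\to\infty$. For a free ultrafilter $\mathcal U$ on $\mathbb N$, the sets
$$\{n:[n-g,n+g]\subset W_k\text{ for some }k\in C\}\qquad(C\in\mathcal U,\ g\ge0)$$
generate a proper invariant filter. Extend it to a member of $\Phi$ by Zorn's lemma. Distinct ultrafilters give filters containing disjoint sets, and there are $2^{\mathfrak c}$ free ultrafilters. ∎

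For $G\subset\mathbb N$ put $d_G(n)=2^{-n}|G\cap\Delta_n|$. Call $G$ *negligible* if $\lim_{\mathcal F}d_G=0$. Negligible sets are closed under subsets and finite unions. By Markov's inequality,
$$T\in\mathscr M_{\mathcal F}\iff\{j:\|Te_j\|_\infty>\eta\}\text{ is negligible for every }\eta>0.\tag{2}$$
The analogous statement holds for $\mathscr N_{\mathcal F}$.

**Lemma 5.** Let $T\in\mathscr B(E)$ and $\eta>0$. Suppose that $G$ is not negligible and that $\theta:G\to\mathbb N$ satisfies $|T_{\theta(j),j}|\ge\eta$ for all $j\in G$. Then there are $k\in\mathbb Z$ and a non-negligible $G'\subset G$ on which $\theta$ is injective and $b(\theta(j))=b(j)+k$. In particular, $\theta(G)$ is not negligible.

*Proof.* By Lemma 1(b), $G$ is a finite union of sets on which $\theta$ is injective. So we may assume that $\theta$ is injective. Suppose that all the sets
$$G_k=\{j\in G:b(\theta(j))=b(j)+k\}$$
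are negligible.

Choose $\delta>0$ such that $A=\{n:d_G(n)\ge3\delta\}$ is not null. Choose $g$ with $A^{[g]}\in\mathcal F$, and $h\in\mathbb N$ with $2^{-h}\le\delta$. Take $r$ from Lemma 3 and put $\ell=r(2g+1)$. By Lemma 4(a) there is an interval $[a,a+\ell)\subset A^{[g]}$ on which $\sum_{k=-h}^{\ell}d_{G_k}\le\delta$. It contains points $n_1<\dots<n_r$ of $A$.

By injectivity, at most $2^{n_i-h}\le\delta2^{n_i}$ points $j$ satisfy $b(\theta(j))<n_i-h$. Hence at least $\delta2^{n_i}$ points $j\in G\cap\Delta_{n_i}$ satisfy $b(\theta(j))>n_i+\ell\ge a+\ell$. This contradicts Lemma 3 with $m=a+\ell$.

The last assertion follows from invariance and the identity $d_{\theta(G')}(n+k)=2^{-k}d_{G'}(n)$. ∎

**Lemma 6.** If $G$ is not negligible, there are $A\in\mathcal F$ and a short injection $\sigma:\Delta_A\to G$. Consequently $V_{\sigma^{-1}}P_GV_\sigma=Q_A$.

*Proof.* Choose $\delta>0$ and $g$ such that $B=\{m:d_G(m)\ge\delta\}$ satisfies $B^{[g]}\in\mathcal F$. Choose $h$ with $2^{g+1-h}\le\delta$, and put $A=B^{[g]}-h$.

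For $n\in A$ choose $m(n)\in B$ with $|m(n)-n-h|\le g$. For each $m$, the blocks $\Delta_n$ with $m(n)=m$ have total size less than $2^{m-h+g+1}\le\delta2^m$. Map their union injectively into $G\cap\Delta_m$. ∎

**Lemma 7.** If $T\notin\mathscr M_{\mathcal F}$, there are $U,V\in\mathscr B(E)$ and $A\in\mathcal F$ such that the diagonal part of $UTV$ is $Q_A$.

*Proof.* By (2) and Lemma 5, there is a short injection $\theta$ on a non-negligible set $G$ with $\inf_{j\in G}|T_{\theta(j),j}|>0$. Take $\sigma:\Delta_A\to G$ from Lemma 6. The diagonal of $V_{(\theta\sigma)^{-1}}TV_\sigma$ is bounded away from zero on $\Delta_A$ and vanishes elsewhere. Multiply by a suitable bounded diagonal operator. ∎

## 4. Proof of Theorem A

### Part 2

Both $\mathscr M_{\mathcal F}$ and $\mathscr N_{\mathcal F}$ are closed subspaces, and $I\notin\mathscr M_{\mathcal F}$. Clearly $\mathscr N_{\mathcal F}$ is a left ideal. So is $\mathscr M_{\mathcal F}$, by (2) and Lemma 1(a), since $\|UTe_j\|_\infty\le\varphi_U(\|Te_j\|_\infty)$ when $\|T\|\le1$.

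We treat right multiplication in both cases together. Either let $T\in\mathscr M_{\mathcal F}$ and $\nu=\|\cdot\|_\infty$, or let $T\in\mathscr N_{\mathcal F}$ and $\nu=\|\cdot\|$. Let $\|V\|\le1$ and $\eta>0$, and put
$$G=\{j:\nu(TVe_j)>\eta\}.$$
By Lemma 1(a), choose $\gamma>0$ such that $\nu(Tv)\le\eta/2$ whenever $\|v\|\le1$ and $\|v\|_\infty\le\gamma$.

By (1), $Ve_j$ has at most $q=2\gamma^{-s}$ coordinates of modulus greater than $\gamma$. Each has modulus at most $1$. So for every $j\in G$ there is an index $\theta(j)$ with
$$|V_{\theta(j),j}|>\gamma,\qquad \nu(Te_{\theta(j)})>\eta/(2q).$$
Thus $\theta(G)$ is negligible. Lemma 5, applied to $V$, shows that $G$ is negligible. Hence both sets are ideals.

To prove primeness, let $\mathscr J_1,\mathscr J_2$ be ideals not contained in $\mathscr M_{\mathcal F}$. Lemma 7 gives $T_1\in\mathscr J_1$ and $T_2\in\mathscr J_2$ whose diagonals equal $1$ on a common set $\Delta_A$ with $A\in\mathcal F$. Choose $\gamma>0$ such that $\|T_1v\|_\infty\le1/2$ whenever $\|v\|\le\|T_2\|$ and $\|v\|_\infty\le\gamma$.

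Join distinct $i,j$ if $|(T_2)_{ij}|>\gamma$ or $|(T_2)_{ji}|>\gamma$. This graph has bounded degree by Lemma 1(b), so it has a finite proper colouring. Therefore $\Delta_A$ contains a non-negligible independent set $N$. For $j\in N$ we have $P_NT_2e_j=e_j+v$ with $v$ as above, so $|(T_1P_NT_2)_{jj}|\ge1/2$. Thus $\mathscr J_1\mathscr J_2\not\subset\mathscr M_{\mathcal F}$.

Operators factoring through $D$ belong to $\mathscr M_{\mathcal F}$ by Lemma 1(c). Compact operators belong to $\mathscr N_{\mathcal F}$, since $(e_j)$ is weakly null. The operator $T_0$ from (E4) is not in $\mathscr N_{\mathcal F}$, while $T_0P_{\{2^n:n\ge0\}}$ is a non-compact member of it.

Finally, take $A$ as in Lemma 4(c). Both sum formulas follow from $T=TQ_{A^c}+TQ_A$.

### A claim used for parts 1 and 3

**Claim.** Let $\mathcal I$ be a family of subsets of $\mathbb N$ that contains the finite sets, is closed under finite unions, and does not contain $\mathbb N$. Suppose it contains every set that has a short injection into one of its members. Then there is $\mathcal F\in\Phi$ such that $\Delta_A\notin\mathcal I$ for all $A\in\mathcal F$.

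Indeed, $\mathcal F_0=\{A:\Delta_{A^c}\in\mathcal I\}$ is a proper filter. It is invariant, because $\Delta_{B+k}$ is a union of at most $2^{|k|}$ sets that have short injections into $\Delta_B$. Extend $\mathcal F_0$ to some $\mathcal F\in\Phi$. If $\Delta_A\in\mathcal I$, then $A^c\in\mathcal F$, so $A\notin\mathcal F$.

We also use the standard fact that every non-zero ideal contains the finite-rank operators.

### Part 3

Let $\mathscr J$ be a non-zero ideal containing no operator with unit diagonal. Let $\mathcal I$ consist of the sets on which some member of $\mathscr J$ has all diagonal entries equal to $1$.

The Claim applies. For unions, use $TP_G+T'P_{G'\setminus G}$. For short injections, use $V_{\theta^{-1}}TV_\theta$. For the resulting $\mathcal F$, Lemma 7 gives $\mathscr J\subset\mathscr M_{\mathcal F}$.

No $\mathscr M_{\mathcal F}$ contains an operator with unit diagonal, and by part 2 none contains another. This proves part 3.

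### Part 1

Let $P_{G_1},P_{G_2},\dots$ generate a proper ideal $\mathscr J$. We may assume $\mathscr J\ne0$. Apply the Claim to $\{G:P_G\in\mathscr J\}$. By Lemma 6, each $G_i$ is negligible for the resulting filter.

By Lemma 4(a), choose successive finite intervals $W_k$ with $|W_k|\ge k$ such that $d_{G_i}\le1/k$ on $W_k$ for all $i\le k$. Then $\mathscr J\subset\mathscr M_{\mathcal F'}$ for every $\mathcal F'\in\Phi$ containing $\bigcup_kW_k$.

By Lemma 4(d) there are $2^{\mathfrak c}$ such filters. Extend each $\mathscr M_{\mathcal F'}$ to a maximal ideal. These extensions are distinct by part 2. There are at most $2^{\mathfrak c}$ ideals, because $|\mathscr B(E)|=\mathfrak c$. ∎

## 5. Proof of Theorem B

In this section $E=S_1$. We will restrict an operator with unit diagonal to a non-negligible set and cut it into finite diagonal blocks, so that each block is close to the identity. The norm of a block-diagonal operator on $S_1$ is not controlled by the norms of its blocks. Proposition 9 shows that its spectral radius is.

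### 5.1 Windows

For $t\in\mathbb N_0$ put
$$\rho_t(x)=\sup\{\|P_Fx\|_1:F\subset[2^t,\infty),\ |F|\le2^{t+1}\}.$$
Then
$$\rho_t(x)\le2\|x\|,\qquad\text{and}\qquad \|x\|\le\sup_{t\in A}\rho_t(x)\ \text{ if }\operatorname{supp}x\subset\Delta_A.\tag{3}$$

If $\|x\|\le1$, the set $\{j\ge2^a:|x_j|>2^{-a}\}$ has fewer than $2^a$ elements. Otherwise $2^a$ of them would form a Schreier set of mass greater than $1$. It is therefore a Schreier set, and
$$\sum_{j\ge2^a,\ |x_j|>2^{-a}}|x_j|\le1.\tag{4}$$

A *window* is a finite interval $W\subset\mathbb N_0$. For $T\in\mathscr B(S_1)$ define
$$X_W=\{x:\operatorname{supp}x\subset\Delta_W,\ \|x\|\le1,\ \|x\|_\infty\le2^{-\min W}\},$$
$$\omega_t^T(W)=\sup_{x\in X_W}\rho_t(Tx),$$
with $X_\emptyset=\{0\}$. Both increase with $W$. By (4), every $x$ supported in $\Delta_W$ with $\|x\|\le1$ has a disjointly supported decomposition
$$x=u+v,\qquad\|u\|_1\le1,\quad v\in X_W.\tag{5}$$

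**Lemma 8.** Given $T$ and $c>0$, there is a bound, independent of $t$, on the number of pairwise disjoint windows $W$ with $\omega_t^T(W)>c$.

*Proof.* Let $W_1,\dots,W_r$ be such windows. Choose $x_i\in X_{W_i}$ and $F_i\subset[2^t,\infty)$ with $|F_i|\le2^{t+1}$ and $\|P_{F_i}Tx_i\|_1>c$.

For all signs we have $\|\sum_i\varepsilon_ix_i\|\le2$. To see this, take a Schreier set with minimum in $\Delta_a$. Windows before $a$ contribute nothing. At most one window contains $a$, and it contributes at most $1$. In the later windows all coordinates have modulus at most $2^{-a-1}$, so together they contribute at most $1$.

Split $F=\bigcup_iF_i$ into successive pieces of sizes $2^t,2^{t+1},\dots$, the last possibly smaller. These are Schreier sets, and there are at most $q=\lceil\log_2(2r+1)\rceil$ of them. Apply Khintchine's inequality and then Cauchy–Schwarz in each coordinate:
$$2q\|T\|\ge\mathbb E\Big\|\sum_i\varepsilon_iP_FTx_i\Big\|_1\ge\frac1{2\sqrt r}\sum_i\|P_FTx_i\|_1\ge\frac{c\sqrt r}2.$$
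This bounds $r$. ∎

### 5.2 The spectral radius of a block-diagonal operator

**Proposition 9.** Let $J_1<J_2<\cdots$ partition $\mathbb N_0$ into windows, and let $\gamma>0$. Suppose that $R\in\mathscr B(S_1)$ commutes with each $Q_{J_i}$ and that $\|RQ_{J_i}\|\le\gamma$ for all $i$. Then
$$\lim_m\|R^m\|^{1/m}\le7\gamma.$$

*Proof.* Write $\omega_t=\omega_t^R$. Call a window *regular* if it is a union of some of the $J_i$. Since $\|Re_j\|\le\gamma$ for every $j$, (3) and (5) give
$$\rho_t(RQ_Wy)\le(\omega_t(W)+2\gamma)\|y\|.\tag{6}$$
For regular $W$, the operator $R$ preserves support in $\Delta_W$. Hence
$$\omega_t(W)\le\omega_{t'}(W)\qquad(t\le t'\le\min W).\tag{7}$$

Define the *rank* of a regular window $W$ as the largest $k$ for which there are regular windows $L_1<\dots<L_k$ in $W$ and $t\le\min L_1$ with $\omega_t(L_i)>\gamma$ for all $i$. The rank is $0$ if there are none. By Lemma 8, all ranks are at most some $k_0$. Put
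$$f(m,k)=\sup\{\|R^mQ_W\|:W\text{ regular of rank at most }k\},$$
with $\sup\emptyset=0$. Thus $f(0,k)\le1$ and $f(m,-1)=0$. We claim that, for $m\ge1$ and $k\ge0$,
$$f(m,k)\le7\gamma f(m-1,k)+2\|R\|f(m-1,k-1).\tag{8}$$

Let $W$ be regular of rank at most $k$, and let $x$ be supported in $\Delta_W$ with $\|x\|\le1$. Put $y=R^{m-1}x$, so that $\|y\|\le f(m-1,k)$. By (3), it suffices to bound $\rho_t(Ry)$ for $t\in W$.

Let $J$ be the partition window containing $t$, and let $W_+$ be the part of $W$ after $J$. The part of $y$ before $J$ contributes nothing, and
$$\rho_t(RQ_Jy)\le2\gamma\|y\|.$$
Let $W_2$ be the longest regular final segment of $W_+$, possibly empty, with $\omega_t(W_2)\le\gamma$. By (6),
$$\rho_t(RQ_{W_2}y)\le3\gamma\|y\|.$$
If $W_2=W_+$, these estimates suffice.

Otherwise write $W_+=W_1\cup J'\cup W_2$, where $J'$ is the last partition window in $W_+\setminus W_2$ and $W_1$ is the part before it. Then
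$$\omega_t(J'\cup W_2)>\gamma,\qquad \rho_t(RQ_{J'}y)\le2\gamma\|y\|.$$
In particular, $k\ge1$. Suppose that $L_1<\dots<L_l$ and $t'$ witness that $W_1$ has rank $l\ge1$. By (7), the windows $L_1,\dots,L_l,J'\cup W_2$ and the point $\max(t,t')$ witness that $W$ has rank at least $l+1$. So $W_1$ has rank at most $k-1$, and
$$\rho_t(RQ_{W_1}y)\le2\|R\|\,\|R^{m-1}Q_{W_1}x\|\le2\|R\|f(m-1,k-1).$$
Adding the four estimates proves (8).

By induction on $m$ and the density of $c_{00}$, for $m\ge k_0$ we obtain
$$\|R^m\|\le f(m,k_0)\le\sum_{l=0}^{k_0}\binom ml(2\|R\|)^l(7\gamma)^{m-l}.$$
Take $m$-th roots. ∎

### 5.3 Random restrictions

Let $(\xi_i)$ be independent $\{0,1\}$-valued random variables of mean $\delta$, and let $\Omega=\{i:\xi_i=1\}$.

**Lemma 10.** The quantity $\psi(\delta)=\sup_{\|y\|\le1}\mathbb E\|P_\Omega y\|$ tends to $0$ as $\delta\to0$.

*Proof.* We may take $y$ finitely supported and non-negative. By (1), its $k$-th largest coordinate is at most $2/k$, so $\|y\|_2\le3$. Fix $h\in\mathbb N$ and put
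$$C_t=\{i:y_i>2^{-t-h}\},\qquad C_t'=C_t\cap[1,2^t).$$
We have $\sum_{i\in C_t\setminus C_t'}y_i\le h+1$. Indeed, each of $\Delta_t,\dots,\Delta_{t+h-1}$ contributes at most $1$, and (4) handles the rest. Consequently
$$\rho_t(P_\Omega y)\le2^{1-h}+\delta(h+1)+\Big|\sum_{i\in C_t\setminus C_t'}(\xi_i-\delta)y_i\Big|.$$

Both $C_t$ and $C_t'$ increase with $t$. The sums of $(\xi_i-\delta)y_i$ over these sets are therefore two martingales. By Doob's $L_2$ inequality, each has expected maximal modulus at most $2\sqrt\delta\|y\|_2$. Thus
$$\psi(\delta)\le2^{1-h}+\delta(h+1)+12\sqrt\delta.$$
Let $\delta\to0$ and then $h\to\infty$. ∎

**Lemma 11.** Let $H\in\mathscr B(S_1)$ have zero diagonal, and let $\varepsilon>0$. There are $\delta>0$ and integers $n(\ell)$, $\ell\ge1$, with the following property. Every window $J$ with $\min J\ge n(|J|)$ admits a set $N_J\subset\Delta_J$ such that
$$d_{N_J}(n)\ge\delta/2\quad(n\in J),\qquad\|P_{N_J}He_j\|\le\varepsilon\quad(j\in N_J).$$

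*Proof.* Choose $\delta$ with $\psi(\delta)\|H\|\le\varepsilon/8$. Let $|J|=\ell$, and for $n\in J$ put
$$Y_n=2^{-n}\sum_{j\in\Delta_n}\xi_j\|P_{\Omega\cap\Delta_J}He_j\|.$$
Since $H_{jj}=0$, the two factors in each summand are independent. So $\mathbb EY_n\le\delta\varepsilon/8$.

Changing one $\xi_i$, with $i\in\Delta_J$, changes $Y_n$ by at most
$$c_i=2^{-n}\Big(\sum_{j\in\Delta_n}|H_{ij}|+\|H\|1_{\Delta_n}(i)\Big).$$
Testing row $i$ on the unit vectors $2^{-n}\sum_{j\in\Delta_n}\lambda_je_j$ with $|\lambda_j|=1$ gives $c_i\le\varphi_H(2^{-n})+2^{-n}\|H\|$. Since $\Delta_J$ is a union of $\ell$ Schreier sets, $\sum_{i\in\Delta_J}c_i\le(\ell+1)\|H\|$. Orthogonality of martingale differences now gives
$$\operatorname{Var}Y_n\le\sum_ic_i^2\le(\ell+1)\|H\|\big(\varphi_H(2^{-n})+2^{-n}\|H\|\big).$$
For fixed $\ell$ this tends to $0$ as $n\to\infty$, by Lemma 1(a). Also, $d_\Omega(n)$ has mean $\delta$ and variance at most $2^{-n}$.

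If $\min J$ is large enough in terms of $\ell$, Chebyshev's inequality therefore yields an outcome with $Y_n\le\delta\varepsilon/4$ and $d_\Omega(n)\ge3\delta/4$ for all $n\in J$. Put
$$N_J=\{j\in\Omega\cap\Delta_J:\|P_{\Omega\cap\Delta_J}He_j\|\le\varepsilon\}.$$
In each block, the discarded points have density at most $Y_n/\varepsilon\le\delta/4$. ∎

### 5.4 Cutting along a null set

**Lemma 12.** Let $A_\ell\in\mathcal F$ for $\ell\ge2$. There is a partition $J_1<J_2<\cdots$ of $\mathbb N_0$ into windows such that $Z=\{\min J_i:i\ge1\}$ is null and $J_i\subset A_{|J_i|}$ whenever $|J_i|\ge2$.

*Proof.* Construct the windows successively. If $z$ is the first uncovered point, take $[z,z+\ell)$, where $\ell\le z+1$ is largest subject to the condition that $\ell=1$ or $[z,z+\ell)\subset A_\ell$.

For $g\ge1$, let $Z_g$ be the set of left endpoints of the windows of length at most $g$. It is disjoint from
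$$\{z\ge g:[z,z+g]\subset A_{g+1}\}\in\mathcal F,$$
so it is null.

Suppose $Z$ is not null. By Lemma 4(b), $Z^{[g]}\in\mathcal F$ for some $g$. Hence $(Z\setminus Z_{2g+1})^{[g]}\in\mathcal F$. Distinct points of $Z\setminus Z_{2g+1}$ differ by at least $2g+2$. So this member of $\mathcal F$ contains no interval of length $2g+2$, contradicting Lemma 4(a). ∎

### 5.5 The factorization

Write $\equiv$ for congruence modulo $\mathscr M_{\mathcal F}$, and note that $Q_A\equiv I$ for $A\in\mathcal F$. Let $T\notin\mathscr M_{\mathcal F}$. By Lemma 7 there are $U_0,V_0$ with
$$U_0TV_0\equiv I+H,$$
where $H$ has zero diagonal. Put $c=1/30$ and $\omega_t=\omega_t^H$.

**Step 1: making distant windows small.** For $O\subset\mathbb N_0$ and $1\le K\le r$, let
$$\operatorname{Bad}(O,K,r)=\{t\in O:\omega_t([t+K,t+r])>c\ \text{ or }\ \omega_t([t-r,t-K])>c\},$$
where intervals are intersected with $\mathbb N_0$. We claim that there are a non-null $O$ and an integer $K$ such that $\operatorname{Bad}(O,K,r)$ is null for every $r\ge K$.

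Start with $(O,K)=(\mathbb N_0,1)$. If some $\operatorname{Bad}(O,K,r)$ is not null, replace $(O,K)$ by $(\operatorname{Bad}(O,K,r),r+1)$. After $k$ replacements, every $t$ in the current non-null set has $k$ disjoint windows with $\omega_t>c$. By Lemma 8 the process stops. Fix the final $O$ and $K$.

**Step 2: restricting and cutting.** Apply Lemma 11 with $\varepsilon=c/(4K+2)$. Then apply Lemma 12 to the sets
$$A_\ell=\{t\ge n(\ell)\}\setminus\operatorname{Bad}(O,K,K+\ell),$$
obtaining $(J_i)$ and $Z$. Put
$$N=\Delta_O\cap\bigcup_{|J_i|\ge2}N_{J_i},\qquad R=\sum_iQ_{J_i}P_NHP_NQ_{J_i}.$$
We have $d_N\ge\delta/2$ on the non-null set $O\setminus Z$, so $N$ is not negligible. Averaging over signs constant on each $\Delta_{J_i}$ shows that $R$, initially defined on $c_{00}$, is bounded with $\|R\|\le\|H\|$.

We claim that $P_NHP_N\equiv R$. Otherwise (2) and Lemma 5 give $k\in\mathbb Z$ and a non-negligible set $G$ with this property: for each $j\in G$, the matrix of $P_NHP_N-R$ has a non-zero entry $(i,j)$ with $b(i)=b(j)+k$. Then $b(i)$ and $b(j)$ lie in different partition windows. So $b(G)\subset Z^{[|k|]}$, which is null. This contradicts the non-negligibility of $G$.

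**Step 3: estimating each block.** We show that $\|RQ_J\|\le3c$ for every partition window $J$. If $|J|=1$, then $RQ_J=0$. Otherwise let $x$ be supported in $N\cap\Delta_J$ with $\|x\|\le1$. By (3), it suffices to bound $\rho_t(Rx)$ for $t\in O\cap J$.

Put $W_-=J\cap[0,t-K]$ and $W_+=J\cap[t+K,\infty)$. Since $t\in O\cap A_{|J|}$, we have $\omega_t(W_\pm)\le c$. The rest of $J$ has at most $2K-1$ points, and $x$ has $\ell_1$-norm at most $1$ on each dyadic block. Applying (5) to $Q_{W_\pm}x$ gives
$$x=u+v_-+v_+,\qquad\|u\|_1\le2K+1,\quad v_\pm\in X_{W_\pm},$$
with all three vectors supported in $N\cap\Delta_J$.

The vector $Rv_\pm$ is a coordinate restriction of $Hv_\pm$, so $\rho_t(Rv_\pm)\le c$. Also $\|Re_j\|\le\varepsilon$ for every $j$, by Lemma 11. Hence
$$\rho_t(Rx)\le2c+2\varepsilon(2K+1)=3c.$$

**Step 4: inverting.** Proposition 9 gives $\lim_m\|R^m\|^{1/m}\le21c<1$. So $I+R$ is invertible. Moreover,
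$$P_NU_0TV_0P_N\equiv P_N+R=(I+R)P_N.$$
By Lemma 6, $V_{\sigma^{-1}}P_NV_\sigma\equiv I$ for some short injection $\sigma$. Therefore
$$\big(V_{\sigma^{-1}}(I+R)^{-1}P_NU_0\big)\,T\,\big(V_0P_NV_\sigma\big)\equiv I.$$
This proves the factorization, and hence the maximality of $\mathscr M_{\mathcal F}$.

Finally, $\mathscr M_{\mathcal F}$ is closed under taking diagonals because $|T_{jj}|\le\|Te_j\|_\infty$. Conversely, a maximal ideal closed under taking diagonals contains no operator with unit diagonal. By Theorem A(3) it equals some $\mathscr M_{\mathcal F}$, and by Theorem A(2) this $\mathcal F$ is unique. ∎

## 6. Proof of Theorem C

The unit vector basis of $X$ is unconditional and weakly null. Also, $\|x\|\ge\frac12\|x\|_1$ whenever $x$ is supported on a Schreier set. We use the following result [BKL, Corollary 2.5, Section 3 and Proposition 4.12]:

> If $N=\{n_1<n_2<\cdots\}$ and $P_N$ generates $\mathscr B(X)$ as an ideal, then $(e_{n_j})$ is equivalent to $(e_j)$.

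By Mazur's theorem there are successive finite intervals $W_k\subset\mathbb N$ and convex combinations $x_k$ of $(e_j)_{j\in W_k}$ with $\|x_k\|\le1/k$. For infinite $C\subset\mathbb N$ put $N_C=\mathbb N\setminus\bigcup_{k\in C}W_k$.

The ideal generated by $P_{N_C}$ is proper. This is clear if $N_C$ is finite. Otherwise enumerate $N_C$ increasingly as $(n_j)$. For $k\in C$ and $j\in W_k$ we have $n_j>\max W_k$, so $\{n_j:j\in W_k\}$ is a Schreier set. The map $e_j\mapsto e_{n_j}$ therefore sends $x_k$ to a vector of norm at least $1/2$. This map is unbounded, and the quoted result applies.

For a free ultrafilter $\mathcal U$, the ideals generated by $P_{N_C}$, $C\in\mathcal U$, form a directed family of proper ideals. Their union lies in a maximal ideal. Distinct ultrafilters contain disjoint sets $C,C'$, and then $N_C\cup N_{C'}=\mathbb N$. No proper ideal contains both of the corresponding projections. We thus obtain $2^{\mathfrak c}$ distinct maximal ideals, which is the largest possible number since $X$ is separable. ∎
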